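\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\lin}{lin}

\title{Beyond Coherence: Differentially Private PCA\\ at the Cost of Deleting a Few Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time $(\epsilon,\delta)$-differentially private algorithm for the top $k$ right singular subspace of a matrix $A\in\R^{n\times d}$ whose rows belong to individuals. On every input, the variance it loses per component is bounded by how much the exact answer suffers when $\tO(d\sqrt k/\epsilon)$ of the input's own rows are reweighted. The guarantee needs no eigengap, no incoherence and no distributional assumption, and the bound on the row lengths enters only through logarithms. We prove that this number of rows is optimal up to polylogarithmic factors. As consequences, we obtain sharper rates for sub-Gaussian data, and efficient private PCA from a number of samples nearly linear in $d$ for heavy-tailed data.
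\end{abstract}

\section{Introduction}

Let each row of $A\in\R^{n\times d}$ hold the data of one person. Private principal component analysis (PCA) asks for a $k$-dimensional subspace that captures nearly as much variance as the best one, while hiding each row. Dwork, Talwar, Thakurta and Zhang \cite{DTTZ} settled the worst case for rows of bounded length. Their noise is calibrated to that bound, however benign the actual input is.

Much of the later work tries to do better on benign inputs. Hardt and Roth \cite{HR} used low coherence, for privacy of single entries. Nguyen, Ene and Nguyen \cite{NEN} obtained a coherence-dependent bound for privacy of whole rows when $k=1$, and Le et al.\ \cite{LNEN} extended it to all $k$. A parallel line assumes independent rows with sub-Gaussian-type tails \cite{LKJO,CXZ,EN,GKTY,DS}. Each of these results has its own condition under which no small group of rows matters much.

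One can instead measure the influence of small groups of rows directly. This is the viewpoint of instance optimality \cite{AD,HLY,DKSS}, where the error on a dataset is compared with the change in the exact answer when a few records are altered. General mechanisms of this kind have been applied to PCA \cite{LKO,AUZ}, but they are not computationally efficient. This leaves the following question.
\begin{center}
\textit{Is there an efficient private PCA algorithm whose error on each input is governed only by how much a few rows of that input can affect the exact answer?}
\end{center}
We show that there is, for every $k$, and we determine how many rows ``a few'' must be.

\subsection{Our contributions}

Let $M=A^\top A$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. Fix $1\le k<d$, let $\Delta_k=\lambda_k-\lambda_{k+1}$, and let $\Pi^*$ be the projector onto a top-$k$ eigenspace. The \emph{regret} of a rank-$k$ orthogonal projector $\Pi$ is the variance it misses:
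\[
\reg(\Pi)=\|A\Pi^*\|_F^2-\|A\Pi\|_F^2 .
\]
Regret also controls angles, since $\|\Pi-\Pi^*\|_F^2\le 2\reg(\Pi)/\Delta_k$. For a set $S$ of rows, put $M_S=\sum_{i\in S}a_ia_i^\top$.

\begin{defn}\label{def:r}
An \emph{exchange} is a pair of unit vectors $(v,x)$ with $\Pi^*v=v$ and $(\Pi^*-vv^\top)x=0$. The \emph{instability} of $A$ is
\[
r_{m,L}(A)=\max_{|S|\le m}\ \max_{(v,x)}\Big\{L\,\big|v^\top M_Sv-x^\top M_Sx\big|-\big(v^\top Mv-x^\top Mx\big)\Big\}\ \ge 0 .
\]
\end{defn}

Thus we add or subtract $L$ copies of at most $m$ rows, and ask how much is then gained by replacing one direction of the exact answer. Throughout, $\tO$ hides powers of $\log(nd/(\epsilon\delta\beta\alpha))$.

\begin{thm}\label{thm:main}
Let $\epsilon,\delta,\beta,\alpha\in(0,1)$. Algorithm~\ref{alg} is $(\epsilon,\delta)$-differentially private and runs in time polynomial in $n$, $d$ and $\log(1/(\epsilon\delta\beta\alpha))$. There are $m=\tO(d\sqrt k/\epsilon)$ and $L=\tO(1)$ such that, for every $A$ with rows of length at most $1$, with probability at least $1-\beta$ its output is a rank-$k$ projector $\widehat\Pi$ with
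\[
\reg(\widehat\Pi)\le 2k\,r_{m,L}(A)+\alpha .
\]
\end{thm}

Regret and instability scale in the same way, and $\alpha$ costs only logarithms. A very loose public bound on the row lengths is therefore enough. The next corollary bounds the instability by more familiar quantities.

\begin{cor}\label{cor:main}
On the event of Theorem~\ref{thm:main} the following hold. In each part, $S$ ranges over all sets of at most $m$ rows.
\begin{enumerate}
\item[(a)] If $\|M_S\|\le\mu$, then $\reg(\widehat\Pi)\le\tO(k)\min\{\mu,\ \mu^2/\Delta_k\}+\alpha$.
\item[(b)] If $M_S\preceq\kappa M$ with $\kappa\le 1/(4L)$, then $\reg(\widehat\Pi)\le\tO(k)\min\{\kappa\lambda_{k+1},\ \kappa^2\lambda_k\lambda_{k+1}/\Delta_k\}+\alpha$.
\item[(c)] Let $\nu=(\lambda_k+\lambda_{k+1})/2$, and let $\Pi_S$ be the result of exact PCA after the rows in $S$ are deleted. If $\Delta_k>0$ and $M_S\preceq|M-\nu I|/(4L)$, then
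\[
\reg(\widehat\Pi)\le\tO(k)\max_S\reg(\Pi_S)+\alpha .
\]
\end{enumerate}
\end{cor}

The hypothesis of (c) says that $m$ rows cannot close the eigengap. For $k=1$ the conclusion is that, up to polylogarithmic factors, privacy costs no more than letting an adversary delete $\tO(d/\epsilon)$ rows. The number of rows in Theorem~\ref{thm:main} cannot be reduced by more than a polylogarithmic factor.

\begin{thm}\label{thm:lower}
There are absolute constants $c,d_0>0$ with the following property. Let $d\ge d_0$, $k\le d/2$, $\epsilon\le1$, $\delta\le\epsilon^2/(dk)$, $L\ge1$, and $1\le m\le\vartheta d\sqrt k/\epsilon$ with $\vartheta\le1$. For some $n=\mathrm{poly}(d,L,1/\epsilon)$, every $(\epsilon,\delta)$-differentially private algorithm has an input $A\in\R^{n\times d}$, with rows of length at most $1$, on which
\[
\E\reg(\widehat\Pi)\ \ge\ \max\Big\{\frac1n,\ \frac{c\,k\,r_{m,L}(A)}{(\vartheta+1/d)\,L^2\log^2(d/\epsilon)}\Big\}.
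\]
\end{thm}

We next apply the algorithm to i.i.d.\ rows with second moment matrix $\Sigma$. Let $\bar\lambda_j$, $\bar\Delta_k$ and $\bar\Pi$ be the eigenvalues, gap and top-$k$ projector of $\Sigma$. We assume $\tr\Sigma\le\beta/n$. Rescaling by any public upper bound on $\tr\Sigma$ achieves this, and slack in that bound affects only the choice of $\alpha$.

\begin{thm}\label{thm:iid}
Let $\xi=d\sqrt k/(\epsilon n)$. Each of the following holds with probability at least $1-3\beta$.
\begin{enumerate}
\item[(a)] Suppose $a_i=\Sigma^{1/2}z_i$ with $z_i$ isotropic and $O(1)$-sub-Gaussian, and $n\ge\tO(d\sqrt k/\epsilon)$. Then $\reg(\widehat\Pi)/n\le\tO(k\xi\bar\lambda_{k+1})+\alpha$. If also $n\ge\tO(d\bar\lambda_k^2/\bar\Delta_k^2)$, then
\[
\|\widehat\Pi-\Pi^*\|_F\le\tO\Big(\frac{\sqrt{\bar\lambda_k\bar\lambda_{k+1}}}{\bar\Delta_k}\cdot\frac{dk}{\epsilon n}\Big)+O\big(\sqrt{\alpha/\bar\Delta_k}\big).
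\]
\item[(b)] Suppose only that $\E\ip{a_i}{x}^4=O(\bar\lambda_1^2)$ for all unit $x$. Put $\bar\mu=\|M/n-\Sigma\|+\bar\lambda_1\sqrt\xi$. Then
\[
\ip{\Sigma}{\bar\Pi-\widehat\Pi}\le\tO(k\bar\mu)+\alpha,\qquad
\|\widehat\Pi-\bar\Pi\|_F\le\tO\big(\sqrt k\,\bar\mu/\bar\Delta_k\big)+O\big(\sqrt{\alpha/\bar\Delta_k}\big).
\]
\end{enumerate}
\end{thm}

\textbf{Comparison with prior work.} Table~\ref{tab} lists the closest results.

\begin{table}[h]
\centering
\caption{Private PCA with row-level privacy. Every listed algorithm is private on all inputs. The third column describes the accuracy guarantee.}\label{tab}
\begin{tabular}{lllll}
\toprule
Work & Rank & Error is governed by & Gap-free & Efficient\\
\midrule
\cite{DTTZ} & any & bound on row length & yes & yes\\
\cite{NEN} & $1$ & row length and coherence & no & yes\\
\cite{LNEN} & any & row length and coherence & no & yes\\
\cite{EN,GKTY} & $1$ & (sub-)Gaussian model & yes & yes\\
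\cite{DS} & any & sub-Gaussian-type model & no & yes\\
\cite{LKO} & $1$ & sub-Gaussian or moment model & & no\\
Theorem~\ref{thm:main} & any & instability of the input & yes & yes\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Deterministic case.} The bound of \cite{LNEN} on the squared sine of the largest principal angle is $\tO\big((dk\lambda_k\|U\|_\infty^2+1)/(\epsilon^2\Delta_k^2)\big)$, where $U$ holds the left singular vectors. It requires, among other conditions, $\Delta_k\ge\widetilde\Omega(\sqrt d/\epsilon)$. Like the bound of \cite{NEN}, it deteriorates when typical rows are shorter than the public bound, and it does not vanish when the rows approach a $k$-dimensional subspace. Corollary~\ref{cor:main}(b) is invariant under scaling and tends to $\alpha$ with $\lambda_{k+1}$, so it can be better by an arbitrarily large factor. It does not imply the coherence bounds on every input. For example, for Gaussian rows with $\tr\Sigma\ll d\bar\lambda_2$, the privacy term of \cite{NEN} can be smaller than ours.

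\textbf{I.i.d.\ case.} For Gaussian rows with $\bar\lambda_{k+1}=\dots=\bar\lambda_d$, D\"ungler and Sanyal \cite{DS} obtain the privacy term $\tO\big(\sqrt{\bar\lambda_1\bar\lambda_{k+1}}\,dk/(\bar\Delta_k\epsilon n)\big)$. Theorem~\ref{thm:iid}(a) allows any spectrum and replaces $\bar\lambda_1$ by $\bar\lambda_k$. Its first bound extends the gap-free privacy term of \cite{EN,GKTY} from $k=1$ to all $k$. Unlike \cite{GKTY}, it does not need to know $\bar\lambda_1$. In part (b), the term $\|M/n-\Sigma\|$ is the non-private sampling error. We know of no earlier polynomial-time algorithm that needs only $\tO(d)$ samples under a fourth moment assumption, even for $k=1$.

\textbf{Other related work.} Appendix~\ref{app:related} describes the earlier ideas that we use.

\subsection{Our algorithm and techniques}

The algorithm holds a public subspace $V$ and improves it in polylogarithmically many rounds. Three difficulties shape a round.

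\textbf{The right noise depends on a matrix that we cannot release.} The influence of a row on the answer is measured by a resolvent $(\lambda I-M)^{-1}$ on $V^\perp$. The noise should have this covariance. Publishing a $d\times d$ matrix to relative accuracy takes about $d^{3/2}$ rows \cite{KMS}, which is too many. We define a surrogate $P$ as the minimizer of a log-determinant program. It is the exact resolvent of a reweighted input, and on \emph{every} input one row changes it only slightly in relative Frobenius norm. We keep $P$ secret and publish samples from $\N(0,P)$. Each row then computes its own weight from these samples.

\textbf{A Newton step depends on all rows through its Hessian.} Clipping gradients does not control this dependence. We also flatten each row's quadratic term with a Huber function. In PCA these terms have a favorable sign: flattening them makes the local model \emph{more} concave. The step therefore has small sensitivity in the geometry of $P$.

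\textbf{Without a gap, the local model need not be concave.} The same program detects this. If it has to down-weight many rows, then a sample from $\N(0,P)$ has Rayleigh quotient at least $\lambda$. We remove such directions one at a time and use them either to replace poor directions of $V$ or in a low-dimensional problem. Once none is left, the Newton step is valid.

\section{Preliminaries}

\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean and spectral norms, $\ip XY=\tr(X^\top Y)$, and $\|x\|_H^2=x^\top Hx$. For a subspace $W$, $\Pi_W$ is its projector and $H|_W$ is the compression of $H$ to $W$. For $w\in[0,1]^n$, let $M_w=\sum_iw_ia_ia_i^\top$ and $\loss(w)=\sum_i(1-w_i)$.

Let $\Pi$ be a projector, and let $Z=(I-\Pi)Z\Pi$ have $\|Z\|\le1/2$ and singular value decomposition $\sum_j\sigma_jy_jv_j^\top$. We write $\Pi[Z]$ for the projector obtained from $\Pi$ by rotating each $v_j$ to $v_j\cos\phi_j+y_j\sin\phi_j$, where $\sin2\phi_j=2\sigma_j$ and $0\le\phi_j\le\pi/4$.

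\textbf{Differential privacy.} Two distributions are \emph{$(\epsilon,\delta)$-close} if each assigns to every event at most $e^\epsilon$ times the probability assigned by the other, plus $\delta$. An algorithm is $(\epsilon,\delta)$-differentially private if its outputs are $(\epsilon,\delta)$-close whenever two inputs differ in one row. We count real arithmetic and Gaussian or Laplace sampling as unit-cost operations.

\section{Algorithm}

For a large absolute constant $C_0$, set
\[
q=\Big\lceil C_0\log\frac{nd}{\epsilon\delta\beta\alpha}\Big\rceil,\quad
\eta=\frac{\epsilon}{q^{10}\sqrt k},\quad m=\Big\lceil\frac{q^{10}d}{\eta}\Big\rceil,\quad
L=q^{10},\quad N=q^4,\quad\gamma=q^{-8}.
\]
We have not optimized the exponents. Let $\omega(u)=1/(1+(u/\eta)^q)$ and $\varphi(u)=\int_0^u\omega$. The function $\varphi$ is concave and bounded on $[0,\infty)$. The algorithm uses five procedures.

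\medskip\noindent\textbf{Sketch}$(b_1,\dots,b_n;\Lambda)$, for vectors $b_i$ in a $p$-dimensional space and $\Lambda\succ0$. Compute, without releasing it,
\begin{equation}\label{eq:P}
P=\arg\min_{X\succ0}\ \ip\Lambda X-\log\det X-\sum_i\varphi(b_i^\top Xb_i).
\end{equation}
Put $\ell_i=b_i^\top Pb_i$ and $w_i=\omega(\ell_i)$. Release independent $g_1,\dots,g_N\sim\N(0,P)$. Put $\hat\ell_i=\frac1N\sum_j\ip{b_i}{g_j}^2$ and $\hat w_i=\omega((1+1/q)\hat\ell_i)$. The sketch is \emph{accurate} if $|\hat\ell_i-\ell_i|\le\ell_i/(2q)$ for all $i$.

\medskip\noindent\textbf{Sandwich}$(W)$, for $\dim W\le2k$. Start with $\Lambda=2nI$ on $W$ and $c_i=1$ for all $i$. Repeat the following $q$ times, then return $\Lambda$.
\begin{itemize}
\item Run Sketch on $b_i=\sqrt{c_i}\,\Pi_Wa_i$ and $\Lambda$.
\item Release $kq^2$ more samples from $\N(0,P)$, and let $\widehat P$ be their empirical second moment.
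\item Set $\Lambda\gets\Lambda-\widehat P^{-1}/2$ and $c_i\gets c_i\hat w_i$.
\end{itemize}

\noindent\textbf{Deflate}$(U,\lambda)$. Start with $U'=U$ and an empty list. While the list has fewer than $k$ vectors, run Sketch on $b_i=\Pi_{U'}a_i$ and $\lambda I$, and for each $j\le N$ release
\[
\sum_i(1-\hat w_i)\,\mathbf 1\big[\ip{b_i}{g_j}^2\ge\eta/4\big]+\Lap(1/\eta).
\]
If one of these values is at least $q^2d/\eta$, append the corresponding $g_j/\|g_j\|$ to the list and replace $U'$ by $U'\cap g_j^\perp$. Otherwise stop and declare $U'$ \emph{certified}. The case $U'=\{0\}$ counts as certified.

\medskip\noindent\textbf{Newton}$(V',U',\lambda,s,R)$, for a certified $U'$. Take $P$ and $\hat w$ from the last sketch of Deflate, and let $Q=(P^{-1}+sI)^{-1}$ on $U'$. Release $N$ samples from $\N(0,Q)$. As in Sketch, they give estimates $\hat h_i$ of $a_i^\top Qa_i$, and accuracy is defined in the same way. Put
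\[
b^2=R/m,\qquad K=\{i:\|\Pi_{V'}a_i\|^2\,\hat h_i\le b^2\eta\},\qquad\lin(Z)=\sum_{i\in K}a_i^\top Za_i .
\]
Let $\psi(z)=\|z\|^2/2$ for $\|z\|\le b$, and $\psi(z)=b\|z\|-b^2/2$ otherwise. Let $Z^\sharp$ maximize
\[
F(Z)=\lin(Z)-\frac{\lambda+s}2\|Z\|_F^2+\sum_i\hat w_i\,\psi(Z^\top a_i)
\quad\text{over }Z=\Pi_{U'}Z\Pi_{V'},\ \|Z\|\le1 .
\]
Release $\widehat Z=Z^\sharp+\Xi$. Here $\Xi=\Xi\Pi_{V'}$ maps the vectors of an orthonormal basis of $V'$ to independent $\N(0,\sigma^2Q)$ vectors, and $\sigma^2=R/(m\eta k)$.

\medskip\noindent\textbf{Test}$(\Pi,\Pi',R)$. Let $z_i=a_i^\top(\Pi'-\Pi)a_i$, and let $\bar z_i$ be $z_i$ clipped to $[-R/m,R/m]$. Release
\[
\#\{i:z_i\ne\bar z_i\}+\Lap(1/\eta)\qquad\text{and}\qquad\sum_i\bar z_i+\tfrac Rm\Lap(1/\eta).
\]
The proposal $\Pi'$ passes if the first value is at most $m/2$ and the second is at least $2\gamma R$.

\begin{algorithm}[h]
\caption{Private PCA adapted to the instability}\label{alg}
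\begin{algorithmic}[1]
\STATE Let $\Pi$ be a fixed rank-$k$ projector and let $R=n$.
\WHILE{$R\ge\alpha/2$}
\STATE Let $V$ be the range of $\Pi$, $\rho=R/k$, and $\Lambda=\mathrm{Sandwich}(V)$.
\STATE Let $\theta_1\le\dots\le\theta_k$ be the eigenvalues of $\Lambda$, with eigenvectors $v_1,\dots,v_k$.
\FOR{each $J\in\{1,2,4,\dots\}$ with $J\le k$, and each $s=2^i\rho\in[\rho/q^2,4n]$, $i\in\mathbb Z$}
\STATE Let $\lambda=\theta_J+3s$. Run Deflate$(V^\perp,\lambda)$ to get $x_1,x_2,\dots$, and let $G$ be their span.
\STATE (Swap) If $\dim G\ge J$, propose $\mathrm{span}(x_1,\dots,x_J,v_{J+1},\dots,v_k)$.
\STATE (Ritz) Propose the top-$k$ eigenspace of $\mathrm{Sandwich}(V\oplus G)$.
\STATE (Newton) If $U'$ is certified, run Newton with $V'=\mathrm{span}\{v_j:\theta_j\le\lambda\}$. If $\|\widehat Z\|\le2$, propose $\Pi[q^{-4}\widehat Z]$.
\ENDFOR
\STATE Test all proposals, and replace $\Pi$ by the first that passes, if any. Set $R\gets(1-\gamma)R$.
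\ENDWHILE
\RETURN $\Pi$
\end{algorithmic}
\end{algorithm}

The algorithm halts with a fixed output if a sketch is inaccurate, or if an update in Sandwich violates $\Lambda_{\rm new}\succeq\Lambda/4$. There are at most $q^9$ rounds, and in each round $J$ and $s$ take at most $q$ values each.

\subsection{Privacy Guarantee}

\begin{lem}\label{lem:privacy}
Algorithm~\ref{alg} is $(\epsilon,\delta)$-differentially private.
\end{lem}

Given the released values, the weights of a row depend on no other row. Each release is then a Laplace mechanism or a Gaussian whose mean and covariance are stable. Appendix~\ref{app:privacy} gives the proof.

\subsection{Utility Guarantee}

\textbf{Proof overview.} Suppose that $R/2\le\reg(\Pi)\le R$ and $R\ge k\,r_{m,L}(A)$. We first turn Definition~\ref{def:r} into one bilinear inequality (Lemma~\ref{lem:bilinear}), which bounds the effect of every reweighting that the algorithm makes. We then write $\Pi^*-\Pi$ in blocks with respect to $V\oplus V^\perp$. If the diagonal blocks account for half of the regret, a Swap proposal makes progress. Otherwise the off-diagonal block does, and at some scale $s$ a Ritz or Newton proposal makes progress. So the bound on the regret shrinks by a factor $1-\gamma$ per round until it reaches $k\,r_{m,L}(A)$. The test prevents later rounds from undoing this. Appendix~\ref{app:utility} gives the proof.

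\section{I.I.D. Data and the Lower Bound}

\textbf{Proof overview.} For i.i.d.\ rows it suffices to bound $M_S$ uniformly over small sets $S$. Sub-Gaussian rows satisfy Corollary~\ref{cor:main}(b) with $\kappa=\tO(m/n)$. Under fourth moments we use Corollary~\ref{cor:main}(a) and a truncation argument. See Appendix~\ref{app:iid}. For the lower bound, in Appendix~\ref{app:lower}, we perturb a matrix with a very large gap by random sign vectors. Accurate PCA then reveals a sum of random rank-one matrices, which a fingerprinting argument rules out.

\begin{thebibliography}{99}\small
\bibitem{AKTVZ} D. Alabi, P. Kothari, P. Tankala, P. Venkat, F. Zhang. Privately estimating a Gaussian: efficient, robust and optimal. arXiv:2212.08018.
\bibitem{AD} H. Asi, J. Duchi. Near instance-optimality in differential privacy. arXiv:2005.10630.
\bibitem{AUZ} H. Asi, J. Ullman, L. Zakynthinou. From robustness to privacy and back. ICML 2023.
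\bibitem{BBL} O. Bousquet, S. Boucheron, G. Lugosi. Introduction to statistical learning theory. In \emph{Advanced Lectures on Machine Learning}, 2004.
\bibitem{BHS} G. Brown, S. Hopkins, A. Smith. Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. COLT 2023.
\bibitem{CXZ} T. Cai, D. Xia, M. Zha. Optimal differentially private PCA and estimation for spiked covariance matrices. arXiv:2401.03820.
\bibitem{DKSS} T. Dick, A. Kulesza, Z. Sun, A. Suresh. Subset-based instance optimality in private estimation. arXiv:2303.01262.
\bibitem{DS} J. D\"ungler, A. Sanyal. Optimal rates for adaptive private $k$-PCA. arXiv:2611.12419.
\bibitem{DSSUV} C. Dwork, A. Smith, T. Steinke, J. Ullman, S. Vadhan. Robust traceability from trace amounts. FOCS 2015.
\bibitem{DTTZ} C. Dwork, K. Talwar, A. Thakurta, L. Zhang. Analyze Gauss. STOC 2014.
\bibitem{EN} A. Ene, H. L. Nguyen. Gap-free differentially private PCA for Gaussian data. arXiv:2609.31614.
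\bibitem{GHJ} D. Garber, E. Hazan, C. Jin, S. Kakade, C. Musco, P. Netrapalli, A. Sidford. Faster eigenvector computation via shift-and-invert preconditioning. ICML 2016.
\bibitem{GKTY} A. Gu, S. Kumar, K. Tian, C. Yang. Gap-free streaming PCA beyond rank-one updates. arXiv:2609.26508.
\bibitem{HR} M. Hardt, A. Roth. Beyond worst-case analysis in private singular vector computation. STOC 2013.
\bibitem{HLY} Z. Huang, Y. Liang, K. Yi. Instance-optimal mean estimation under differential privacy. arXiv:2106.00463.
\bibitem{KOV} P. Kairouz, S. Oh, P. Viswanath. The composition theorem for differential privacy. IEEE Trans. Inf. Theory, 2017.
\bibitem{KLSU} G. Kamath, J. Li, V. Singhal, J. Ullman. Privately learning high-dimensional distributions. COLT 2019.
\bibitem{KMS} G. Kamath, A. Mouzakis, V. Singhal. New lower bounds for private estimation and a generalized fingerprinting lemma. arXiv:2205.08532.
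\bibitem{KMV} P. Kothari, P. Manurangsi, A. Velingker. Private robust estimation by stabilizing convex relaxations. COLT 2022.
\bibitem{KDH} R. Kuditipudi, J. Duchi, S. Haque. A pretty fast algorithm for adaptive private mean estimation. COLT 2023.
\bibitem{LNEN} D. V. Le, T. D. Nguyen, A. Ene, H. L. Nguyen. Differentially private preconditioned power iteration method for principal component analysis that adapts to the coherence. arXiv:2610.36691.
\bibitem{LKJO} X. Liu, W. Kong, P. Jain, S. Oh. DP-PCA: statistically optimal and differentially private PCA. NeurIPS 2022.
\bibitem{LKO} X. Liu, W. Kong, S. Oh. Differential privacy and robust statistics in high dimensions. COLT 2022.
\bibitem{MS} B. Mahpud, O. Sheffet. A private approximation of the 2nd-moment matrix of any subsamplable input. arXiv:2505.14251.
\bibitem{NEN} T. D. Nguyen, A. Ene, H. L. Nguyen. Adaptive power iteration method for differentially private PCA. arXiv:2602.11454.
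\bibitem{SS} D. Spielman, N. Srivastava. Graph sparsification by effective resistances. STOC 2008.
\bibitem{SCV} J. Steinhardt, M. Charikar, G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. ITCS 2018.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix

\section{Related Work}\label{app:related}

\textbf{Benchmarks.} Comparing with nearby datasets goes back to work on local moduli of continuity \cite{AD}. Comparing with subsets of the input appears in \cite{HLY,DKSS}, mainly for means. Definition~\ref{def:r} is a localized form of resilience \cite{SCV}.

\textbf{Secret noise covariances.} Releasing samples from a Gaussian with a stable covariance is the Gaussian sampling mechanism of \cite{AKTVZ}. Shaping the noise by a covariance that is never released underlies the mean estimators of \cite{BHS,KDH}. Stabilizing a convex program with a strongly convex potential is due to \cite{KMV}. Here these ideas are applied to a resolvent, through the program \eqref{eq:P}.

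\textbf{Iterative methods.} Filtering rows by their contribution to the current step is the idea of \cite{NEN}. A public $k\times k$ preconditioner appears in \cite{LNEN}, and refinement in the tangent space appears in \cite{DS}. Sandwich is in the spirit of recursive private preconditioning \cite{KLSU,MS}. We also use shift-and-invert \cite{GHJ}, the estimation of leverage scores by random projections \cite{SS}, and the classical Huber loss and Rayleigh--Ritz step. The lower bound uses the tracing argument of \cite{DSSUV}.

\section{Technical Tools}

The letters $C,c$ denote absolute constants. We choose $C_0$ last, so $q$ exceeds any absolute constant that we need. ``With high probability'' means with probability $1-O(e^{-q})$. We use at most $kq^{18}$ such events, so their total failure probability is below $\min\{\beta,\delta\}/100$.

We use the following standard tail bounds \cite{Ver}. With high probability, $|\Lap(1/\eta)|\le q/\eta$ and $\chi^2_p\le2p+3q$. For $t\le1$, $\Pr[|\chi_N^2/N-1|>t]\le2e^{-Nt^2/8}$. If $Z$ is an $h\times p$ matrix with independent isotropic $O(1)$-sub-Gaussian rows, then with probability at least $1-2e^{-t^2}$,
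\begin{equation}\label{eq:sv}
\big|\,\|Zx\|-\sqrt h\,\big|\le C(\sqrt p+t)\quad\text{for all unit }x .
\end{equation}

\begin{lem}\label{lem:gauss}
If $\|H^{-1/2}(u-u')\|\le t$ and $\|H^{-1/2}H'H^{-1/2}-I\|_F\le t\le1/4$, then $\N(u,H)$ and $\N(u',H')$ are $(Ctq,e^{-q})$-close.
\end{lem}
\begin{proof}
Under either distribution, the log-likelihood ratio is a quadratic polynomial in a standard Gaussian vector. Its mean is $O(t^2)$, its linear part has norm $O(t)$, and its quadratic part has Frobenius norm $O(t)$. By the Hanson--Wright inequality it is at most $Ctq$, except with probability $e^{-q}$.
\end{proof}

\begin{thm}[Composition \cite{KOV}]\label{thm:comp}
Fix two inputs. Suppose that, given any previous outputs, the $j$th output is $(\epsilon_j,\delta_j)$-close on the two inputs. Then the full transcripts are $\big(\sum\epsilon_j^2+\sqrt{2q\sum\epsilon_j^2},\ e^{-q}+\sum\delta_j\big)$-close.
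\end{thm}

\begin{lem}\label{lem:proj}
Let $\Pi,\Pi'$ be rank-$k$ projectors.
\begin{enumerate}
\item[(a)] Put $Z=(I-\Pi)\Pi'\Pi$, $X=(I-\Pi)\Pi'(I-\Pi)$ and $Y=\Pi(I-\Pi')\Pi$. Then
\[
\Pi'-\Pi=Z+Z^\top+X-Y,\qquad X+Y=(\Pi'-\Pi)^2,\qquad\tr X=\tr Y,
\]
and $ZZ^\top\preceq X\preceq I$, $Z^\top Z\preceq Y\preceq I$.
\item[(b)] For symmetric $H$ and $Z$ as in the definition of $\Pi[Z]$,
\[
\ip H{\Pi[Z]-\Pi}=2\ip HZ+\sum_j\sin^2\phi_j\,(y_j^\top Hy_j-v_j^\top Hv_j),\qquad\sin^2\phi_j=\frac{\sigma_j^2}{\cos^2\phi_j}\le2\sigma_j^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The identities follow by expansion. For the inequalities in (a), write $Z$ both as $(I-\Pi)\Pi'\Pi$ and as $-(I-\Pi)(I-\Pi')\Pi$, and use that projectors are at most $I$.
\end{proof}

\section{Analysis of Algorithm~\ref{alg} for Deterministic Data}

\subsection{Privacy analysis}\label{app:privacy}

\begin{lem}[Stable resolvent]\label{lem:P}
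The program \eqref{eq:P} has a unique minimizer $P$, with the following properties.
\begin{enumerate}
\item[(a)] $P^{-1}=\Lambda-\sum_iw_ib_ib_i^\top$, and $w_i\ell_i\le\eta$ for all $i$. Also $\sum_i(1-w_i)\ell_i=p+\ip P{\sum_ib_ib_i^\top-\Lambda}$.
\item[(b)] Let $P'$ be the minimizer after one $b_j$ is replaced by $0$. For $s\ge0$, the matrices $Q=(P^{-1}+sI)^{-1}$ and $Q'=(P'^{-1}+sI)^{-1}$ satisfy $\|Q^{-1/2}Q'Q^{-1/2}-I\|_F\le4\eta$.
\item[(c)] If the sketch is accurate, then $\hat w_i\le w_i$ and $1-\hat w_i\le5(1-w_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
The objective is strictly convex. Since $\varphi$ is bounded, it tends to infinity at the boundary of the cone and at infinity. So the minimizer exists and is unique.

(a) The first identity is the optimality condition. The inequality is $u\omega(u)\le\eta$. For the last identity, take the inner product of the first with $P$.

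(b) The objective without $b_j$ is $-\log\det X$ plus a convex function. Its gradient is $0$ at $P'$ and $w_jb_jb_j^\top$ at $P$. Let $\mu_l$ be the eigenvalues of $P^{-1/2}P'P^{-1/2}$, and let $t=\max_l|\mu_l-1|$. Gradients of convex functions are monotone, so
\[
\sum_l\frac{(\mu_l-1)^2}{\mu_l}=\ip{P'^{-1}-P^{-1}}{P-P'}\le w_j\,b_j^\top(P-P')b_j\le w_j\ell_jt\le\eta t .
\]
Hence $t^2\le\sum_l(\mu_l-1)^2\le(1+t)\eta t$. This gives $t\le2\eta$ and $\sum_l(\mu_l-1)^2\le4\eta^2$. It follows that $\|P^{1/2}(P'^{-1}-P^{-1})P^{1/2}\|_F\le3\eta$. Now $Q'^{-1}-Q^{-1}=P'^{-1}-P^{-1}$ and $Q\preceq P$, so $\|Q^{1/2}Q'^{-1}Q^{1/2}-I\|_F\le3\eta$. Inverting gives the claim.

(c) Accuracy gives $\ell_i\le(1+1/q)\hat\ell_i\le e^{3/(2q)}\ell_i$. The function $1-\omega(u)$ equals $y/(1+y)$ with $y=(u/\eta)^q$, and $e^{3/2}<5$.
\end{proof}

In Newton, write $h(Z)=\tr(Z^\top Q^{-1}Z)$. By Lemma~\ref{lem:P}(a),
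\begin{equation}\label{eq:concave}
F(Z)+\tfrac12h(Z)=\lin(Z)-\sum_i\frac{w_i-\hat w_i}2\|Z^\top a_i\|^2-\sum_i\hat w_i\Big(\tfrac12\|Z^\top a_i\|^2-\psi(Z^\top a_i)\Big).
\end{equation}
The function $\frac12\|z\|^2-\psi(z)$ is convex and nonnegative. So if the sketch is accurate, $F$ is $1$-strongly concave in the norm $\sqrt h$, and $F(Z)\le\lin(Z)-h(Z)/2$.

\begin{proof}[Proof of Lemma~\ref{lem:privacy}]
Let $A'$ be $A$ with row $j$ replaced by $0$. We show that the outputs are $(\epsilon/2,\delta/4)$-close. A general replacement is two such steps, so this suffices.

Fix the values released so far. For $i\ne j$, the quantities $b_i,c_i,\hat w_i,\hat h_i$ and membership in $K$ are the same for both inputs, and a zero row contributes nothing to any sum or objective. By Lemma~\ref{lem:P}(b), the covariances used on the two inputs agree up to a factor $1\pm4\eta$. By the $\chi_N^2$ tail bound, under either input each sketch is accurate for \emph{both} inputs with high probability.

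Modify the algorithm so that it halts as soon as a sketch is inaccurate for either input. This changes each output distribution by at most $\delta/100$ in total variation. For the fixed pair $A,A'$, halting is now a function of the transcript.

Each Laplace release is $(\eta,0)$-close. Each sample from $\N(0,P)$ or $\N(0,Q)$ is $(Cq\eta,e^{-q})$-close, by Lemmas~\ref{lem:gauss} and~\ref{lem:P}(b).

It remains to treat $\widehat Z$. Let $F,F'$ be the objectives for $A,A'$, let $Z^\sharp,Z'$ be their maximizers, and take $h$ and $Q$ from $A$. The difference $F-F'$ consists of the terms of row $j$. Its Lipschitz constant in the norm $\sqrt h$ is at most
\[
\sqrt{a_j^\top Qa_j}\,\big(\mathbf 1[j\in K]\,\|\Pi_{V'}a_j\|+\hat w_jb\big)\le\sqrt2\,b\sqrt\eta+b\sqrt\eta\le3b\sqrt\eta .
\]
Here we used $a_j^\top Qa_j\le2\hat h_j$ and $\hat w_j^2\,a_j^\top Qa_j\le w_j\ell_j\le\eta$. Since $F'(Z')\ge F'(Z^\sharp)$,
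\[
\tfrac12h(Z^\sharp-Z')\le F(Z^\sharp)-F(Z')\le3b\sqrt{\eta\,h(Z^\sharp-Z')} .
\]
So $\sqrt{h(Z^\sharp-Z')}/\sigma\le6b\sqrt\eta/\sigma=6\eta\sqrt k$. The covariances of the at most $k$ columns of $\Xi$ differ by at most $4\eta\sqrt k$ in total, in relative Frobenius norm. By Lemma~\ref{lem:gauss}, this release is $(Cq\eta\sqrt k,e^{-q})$-close.

There are at most $q^{11}$ Newton releases and $Ckq^{16}$ other releases. We may pad the algorithm so that it follows a fixed schedule. Then $\sum\epsilon_j^2\le Ckq^{18}\eta^2=C\epsilon^2/q^2$, and Theorem~\ref{thm:comp} finishes the proof.
\end{proof}

\textbf{Running time.} The only non-elementary steps are the $k\,q^{O(1)}$ convex programs for $P$ and $Z^\sharp$. By Lemma~\ref{lem:P}(a), $P\succeq\Lambda^{-1}$ and $\ip\Lambda P\le p+n\eta$. The eigenvalues of every $\Lambda$ lie in $[e^{-O(q)},e^{O(q)}]$. Both programs are thus strongly convex on explicit bounded regions, and the ellipsoid method solves them to exponentially small error in polynomial time. Such errors change the released distributions by an exponentially small amount in total variation.

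\subsection{Utility analysis}\label{app:utility}

We condition on all of the high-probability events above. The first two lemmas hold for every input with rows of length at most $1$. Put $\zeta=2n(2/3)^q$.

\begin{lem}\label{lem:sandwich}
Sandwich$(W)$ does not halt, and its output satisfies
\[
M_c|_W\preceq\Lambda\preceq M|_W+\zeta I
\]
for a weight vector $c$ with $\loss(c)\le m$.
\end{lem}
\begin{proof}
All matrices are compressed to $W$. Initially $M_c\preceq\Lambda$. In each step $P^{-1}=\Lambda-M_{cw}$, where $cw$ is the entrywise product. By \eqref{eq:sv}, $\frac23P^{-1}\preceq\widehat P^{-1}\preceq\frac32P^{-1}$. Therefore
\[
\tfrac14\Lambda+\tfrac34M_{cw}\preceq\Lambda_{\rm new}\preceq\tfrac23\Lambda+\tfrac13M .
\]
The left inequality rules out halting. Since $\Lambda\succeq M_{cw}\succeq M_{c\hat w}$, it also preserves $M_c\preceq\Lambda$. Iterating the right inequality gives the upper bound.

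Since $M_c\preceq\Lambda$, Lemma~\ref{lem:P}(a) gives $\sum(1-w_i)\ell_i\le2k$. Rows with $\ell_i\le\eta/2$ have $1-w_i\le2^{-q}$. So $\loss(\hat w)\le1+20k/\eta$ by Lemma~\ref{lem:P}(c). Summing over the $q$ steps gives $\loss(c)\le m$.
\end{proof}

\begin{lem}\label{lem:deflate}
Deflate$(U,\lambda)$ returns orthonormal vectors $x\in U$ with $x^\top Mx\ge\lambda$. If $U'$ is certified, then $\loss(w)\le\loss(\hat w)\le m$ and $M_{\hat w}|_{U'}\preceq M_w|_{U'}=\lambda I-P^{-1}$.
\end{lem}
\begin{proof}
Suppose $g_j$ is selected. Its noiseless score is at least $q^2d/(2\eta)$. By Lemma~\ref{lem:P}(a) and (c),
\[
g_j^\top(M-\lambda I)g_j=\sum_i(1-w_i)\ip{b_i}{g_j}^2-g_j^\top P^{-1}g_j\ge\frac{q^2d}{40}-(2d+3q)\ge0 .
\]
Now suppose that nothing is selected. Rows with $\hat\ell_i<\eta/4$ contribute at most $n2^{-q}\le1$ to $\loss(\hat w)$. Every other row is counted in at least one of the $N$ scores. So $\loss(\hat w)\le1+N(q^2d+q)/\eta\le m$.
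\end{proof}

We now bring in the instability. Write $r=r_{m,L}(A)$, $\iota=70/L$ and $\nu=(\lambda_k+\lambda_{k+1})/2$. Let $M_+,M_-\succeq0$ be the positive and negative parts of $M-\nu I$. For $\rho>0$ define
\[
D=M_++M_-+\rho I,\qquad e(Z)=\tr(Z^\top DZ)+\tr(ZDZ^\top).
\]
The function $\sqrt e$ is a norm. The matrices $M_+$ and $M_-$ are supported on the range and kernel of $\Pi^*$ respectively, so
\begin{equation}\label{eq:reg}
\reg(\Pi)=\ip{M_+}{I-\Pi}+\ip{M_-}{\Pi},\qquad\|D^{1/2}(\Pi-\Pi^*)\|_F^2=\reg(\Pi)+\rho\|\Pi-\Pi^*\|_F^2 .
\end{equation}
Taking $\rho=0$ in the second identity gives $\|\Pi-\Pi^*\|_F^2\le2\reg(\Pi)/\Delta_k$. Lemma~\ref{lem:proj}(b) gives
\begin{equation}\label{eq:step}
\reg(\Pi[Z])\le\reg(\Pi)-2\ip MZ+2e(Z).
\end{equation}

\begin{lem}\label{lem:bilinear}
Let $\rho\ge r$. For all $|S|\le m$ and $x,y\in\R^d$,
\[
\sum_{i\in S}|\ip{a_i}x\ip{a_i}y|\le\frac\iota2\Big(\|x\|_{M_-+\rho I}\|y\|_D+\|y\|_{M_++\rho I}\|x\|_D\Big).
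\]
In particular $M_S\preceq\iota D$, and $M-M_w\preceq\iota D$ whenever $\loss(w)\le m$.
\end{lem}
\begin{proof}
Let $v$ and $y$ be unit vectors in the range and kernel of $\Pi^*$, and let $g=v^\top M_+v+y^\top M_-y$. For $x_\phi=v\cos\phi+y\sin\phi$, the pair $(v,x_\phi)$ is an exchange and $v^\top Mv-x_\phi^\top Mx_\phi=g\sin^2\phi$. Splitting $S$ according to sign gives
\[
\sum_{i\in S}\big|\ip{a_i}v^2-\ip{a_i}{x_\phi}^2\big|\le2(g\sin^2\phi+\rho)/L .
\]
We have $\ip a{x_\phi}^2-\ip a{x_{-\phi}}^2=4\sin\phi\cos\phi\,\ip av\ip ay$. Using the angles $\pm\phi$ with $\sin^2\phi=\rho/(2g+2\rho)$, we obtain
\begin{equation}\label{eq:cross}
\sum_{i\in S}|\ip{a_i}v\ip{a_i}y|\le\frac3L\sqrt{\rho(g+\rho)}\le\frac{3\sqrt\rho}L\big(\|v\|_D\|y\|+\|v\|\,\|y\|_D\big).
\end{equation}
The outer inequality is homogeneous, so it holds for vectors of any length.

Next take $\phi=\pi/2$ and use $s^2+t^2\le|s^2-t^2|+2|st|$. This gives $v^\top M_Sv+y^\top M_Sy\le8(g+\rho)/L$. If $y$ is an eigenvector for $\lambda_{k+1}$, then $g\le2v^\top M_+v$. If $v$ is an eigenvector for $\lambda_k$, then $g\le2y^\top M_-y$. Hence
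\begin{equation}\label{eq:diag}
z^\top M_Sz\le16\|z\|_D^2/L\quad\text{for every $z$ in the range or the kernel of }\Pi^* .
\end{equation}

For general $x,y$, write $x=x_++x_-$ with $x_+=\Pi^*x$, and likewise for $y$. Bound the pair $(x_+,y_-)$ by \eqref{eq:cross}. Bound the other three pairs by Cauchy--Schwarz and \eqref{eq:diag}. Since $\|x_-\|_D\le\|x\|_{M_-+\rho I}$ and $\|y_+\|_D\le\|y\|_{M_++\rho I}$, the total constant is at most $35/L=\iota/2$.

Taking $x=y$ gives $M_S\preceq\iota D$. If $\loss(w)\le m$, then $M-M_w$ is a convex combination of matrices $M_S$ with $|S|\le m$.
\end{proof}

\begin{lem}\label{lem:matrix}
Let $\rho\ge r$, $R=k\rho$ and $|S|\le m$. Let $\Pi_1,\Pi_2$ be rank-$k$ projectors of regret at most $R$, and let $Z=(I-\Pi_2)Z\Pi_1$. Then
\[
\sum_{i\in S}|a_i^\top Za_i|\le\iota\sqrt{R\,e(Z)},\qquad\sum_{i\in S}|a_i^\top(\Pi_1-\Pi_2)a_i|\le10\iota R .
\]
If $\Pi_1=\Pi_2$, then also $|\ip MZ|\le2\sqrt{R\,e(Z)}$.
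\end{lem}
\begin{proof}
Let $Z=\sum_j\sigma_jy_jv_j^\top$ be a singular value decomposition. It has at most $k$ terms, with $v_j$ in the range of $\Pi_1$ and $y_j$ in the kernel of $\Pi_2$. By \eqref{eq:reg},
\[
\sum_j\|v_j\|^2_{M_-+\rho I}\le2R,\qquad\sum_j\|y_j\|^2_{M_++\rho I}\le2R,
\]
and $e(Z)=\sum_j\sigma_j^2(\|v_j\|_D^2+\|y_j\|_D^2)$. Lemma~\ref{lem:bilinear} and Cauchy--Schwarz give the first claim.

If $\Pi_1=\Pi_2$, then $y_j\perp v_j$. So $|y_j^\top Mv_j|\le\|y_j\|_{M_+}\|v_j\|_{M_+}+\|y_j\|_{M_-}\|v_j\|_{M_-}$, and the same computation gives the last claim.

For the second claim, write $\Pi_1-\Pi_2=(I-\Pi_2)\Pi_1-\big((I-\Pi_1)\Pi_2\big)^\top$. We have $(I-\Pi_2)\Pi_1=(\Pi_1-\Pi_2)\Pi_1$ and $\Pi_1(I-\Pi_2)=(\Pi_1-\Pi_2)(I-\Pi_2)$. Hence \eqref{eq:reg} gives
\[
e\big((I-\Pi_2)\Pi_1\big)\le2\|D^{1/2}(\Pi_1-\Pi_2)\|_F^2\le24R .
\]
The other term is symmetric. Apply the first claim to both.
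\end{proof}

The next lemma is the core of the analysis.

\begin{lem}[Progress]\label{lem:progress}
Consider a round with $R\ge kr$ and $R/2\le\reg(\Pi)\le R$. Some proposal has regret at most $\reg(\Pi)-4\gamma R$.
\end{lem}
\begin{proof}
Take $\rho=R/k$ in the definition of $D$. Since $R\ge\alpha/2$, we have $k\zeta\le\iota R$. By Lemmas~\ref{lem:sandwich} and~\ref{lem:bilinear},
\[
(M-\iota D)|_V\preceq\Lambda\preceq M|_V+\zeta I .
\]
The lower bound gives $\nu-\theta_j\le(1+\iota)v_j^\top M_-v_j+\iota\rho$. Together with \eqref{eq:reg} this yields the first two statements below. The third follows from the lower bound and $M-\nu I=D-2M_--\rho I$:
\begin{equation}\label{eq:ritz}
\sum_j(\nu-\theta_j)_+\le2R,\qquad\theta_j\ge\nu-\frac{2R}j,\qquad D|_V\preceq2(\Lambda-\nu I)+4M_-|_V+2\rho I .
\end{equation}
Write $\Pi^*-\Pi=Z_*+Z_*^\top+X-Y$ as in Lemma~\ref{lem:proj}(a). By \eqref{eq:reg}, $\ip D{X+Y}\le3R$. Since $\reg(\Pi)=2\ip M{Z_*}+\ip M{X-Y}\ge R/2$, one of the following two cases holds.

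\medskip\noindent\textbf{Case 1: $\ip M{X-Y}\ge R/4$.} Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $(M-\iota D)|_{V^\perp}$. The matrices $X$ and $Y$ lie between $0$ and $I$ and have equal traces. By Ky Fan's inequality,
\[
\sum_{j\le\min\{k,d-k\}}(\mu_j-\theta_j)_+\ge\ip{M-\iota D}X-\ip\Lambda Y\ge R/4-4\iota R\ge R/8 .
\]
The summands are nonincreasing, so some power of two $J$ has $J(\mu_J-\theta_J)\ge R/(8q)$. The grid contains an $s$ between $(\mu_J-\theta_J)/8$ and $(\mu_J-\theta_J)/4$. For this pair, $\lambda<\mu_J$.

Suppose Deflate certified a subspace $U'$ of codimension less than $J$ in $V^\perp$. Then $(M-\iota D)|_{U'}\preceq M_{\hat w}|_{U'}\preceq\lambda I$, which forces $\mu_J\le\lambda$. So Deflate returns at least $J$ vectors.

We have $J(\theta_J-\nu)_+\le\sum_{j\le J}(\mu_j-\nu)_+\le\ip{M_+}{I-\Pi}\le R$. By \eqref{eq:ritz}, $\sum_{j\le J}v_j^\top Dv_j\le8R$. The Swap proposal therefore lowers the regret by at least
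\[
J\lambda-\sum_{j\le J}\big(\theta_j+\iota\,v_j^\top Dv_j\big)\ge3Js-8\iota R\ge\frac{3R}{64q}-8\iota R\ge4\gamma R .
\]

\medskip\noindent\textbf{Case 2: $\ip M{Z_*}\ge R/8$.}

\emph{Choosing the scale.} Assign to each $j\le k$ the least grid value $s_j\ge\max\{\theta_j-\nu,\,2R/j\}$. Let $Z_s=\sum_{j:s_j=s}Z_*v_jv_j^\top$. For some $s$ we have $\ip M{Z_s}\ge R/(8q)$. Fix this $s$, and note that $s\ge2\rho$.

Choose $j$ with $s_j=s$, and let $J$ be the largest power of two not exceeding $j$. By \eqref{eq:ritz}, $\nu-2s\le\theta_J\le\nu+s$. So in the trial $(J,s)$,
\[
\nu+s\le\lambda\le\nu+4s,\qquad Z_s=Z_s\Pi_{V'} .
\]
By \eqref{eq:ritz}, every $Z=Z\Pi_{V'}$ satisfies
\begin{equation}\label{eq:E1}
\tr(ZDZ^\top)\le9s\|Z\|_F^2+4R\|Z\|^2 .
\end{equation}
We also have $\|Z_*v_j\|^2\le v_j^\top Yv_j\le1$ and $s_j\le2(\theta_j-\nu)_++4R/j$. Moreover
\[
\sum_j(\theta_j-\nu)_+\,v_j^\top Yv_j\le\ip{\Lambda-\nu I}Y+2R\le\ip DY+k\zeta+2R\le6R .
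\]
Therefore $s\|Z_s\|_F^2\le12R+4R(1+\ln k)\le qR$. Finally, $\tr(Z_s^\top DZ_s)\le\ip DX\le3R$.

\emph{Splitting off $G$.} Every vector $x$ returned by Deflate has $x^\top M_+x\ge x^\top M_-x+s$. Summing over them,
\[
s\dim G+\ip{M_-}{\Pi_G}\le\ip{M_+}{\Pi_G}\le R .
\]
So $\dim G\le k/2$, the subspace $U'$ is certified, and $\ip D{\Pi_G}\le3R$. Put $Z_G=\Pi_GZ_s$ and $Z'=Z_s-Z_G$. Both have spectral norm at most $1$ and Frobenius norm at most $\|Z_s\|_F$. Also $\tr(Z_G^\top DZ_G)\le3R$, and hence $\tr(Z'^\top DZ')\le12R$. By \eqref{eq:E1}, $e(Z_G)$ and $e(Z')$ are $O(qR)$. At least one of $\ip M{Z_G}$ and $\ip M{Z'}$ is at least $R/(16q)$.

\medskip\noindent\textbf{Case 2a: $\ip M{Z_G}\ge R/(16q)$.} Let $W=V\oplus G$, and let $\Pi_0=\Pi[\tau Z_G]$ with $\tau=c/q^2$ for a small constant $c$. The range of $\Pi_0$ lies in $W$, and \eqref{eq:step} gives $\reg(\Pi_0)\le\reg(\Pi)-\Omega(R/q^3)$.

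Let $\Lambda_W$ be the output of Sandwich$(W)$, and let $\Pi'$ be the Ritz proposal. The error $E=M|_W-\Lambda_W$ satisfies $-\zeta I\preceq E\preceq\iota D|_W$. Since $\ip{\Lambda_W}{\Pi_0-\Pi'}\le0$,
\begin{align*}
\reg(\Pi')-\reg(\Pi_0)&\le\ip E{\Pi_W-\Pi'}-\ip E{\Pi_W-\Pi_0}\\
&\le\iota\big(\ip{M_+}{I-\Pi'}+\ip{M_-}{\Pi_W}+k\rho\big)+k\zeta\ \le\ \iota\reg(\Pi')+4\iota R .
\end{align*}
So $\reg(\Pi')\le\reg(\Pi_0)+O(\iota R)\le\reg(\Pi)-4\gamma R$.

\medskip\noindent\textbf{Case 2b: $\ip M{Z'}\ge R/(16q)$.} On $U'$ we have $Q^{-1}=(\lambda+s)I-M_w$. Hence $Q^{-1}\succeq sI$, and $Q^{-1}\succeq(\nu+2s)I-M\succeq D-2M_+$. Together with \eqref{eq:E1}, this shows that every $Z=\Pi_{U'}Z\Pi_{V'}$ satisfies
\begin{equation}\label{eq:E2}
e(Z)\le10h(Z)+6R\|Z\|^2 .
\end{equation}

\emph{Fewer than $m$ rows lie outside $K$.} Let $f_i=\|\Pi_{V'}a_i\|^2\,a_i^\top Qa_i$. For independent $x\sim\N(0,\Pi_{V'})$ and $y\sim\N(0,Q)$, we have $\E|\ip{a_i}x\ip{a_i}y|=\frac2\pi\sqrt{f_i}$. The bounds above give
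\[
\ip{M_-+\rho I}{\Pi_{V'}}\le2R,\quad\ip DQ\le d+\frac{2R}s\le2d,\quad\ip{M_++\rho I}Q\le\frac{2\rho d}s,\quad\ip D{\Pi_{V'}}\le11sk .
\]
Taking expectations in Lemma~\ref{lem:bilinear} and using Cauchy--Schwarz, we get $\sum_{i\in S}\sqrt{f_i}\le6\iota\sqrt{Rd}$ for all $|S|\le m$. A row outside $K$ has $f_i\ge R\eta/(2m)$. So $m$ such rows would contribute at least $\sqrt{R\eta m/2}\ge\sqrt{Rd/2}$, a contradiction. Lemma~\ref{lem:matrix} now gives, for every feasible $Z$,
\begin{equation}\label{eq:lin}
|\lin(Z)-\ip MZ|\le\iota\sqrt{R\,e(Z)} .
\end{equation}

\emph{The maximum of $F$ is large.} For $|S|\le m$ we have $\sum_{i\in S}\|Z'^\top a_i\|^2\le12\iota R<mb^2$. So the set $S_0$ of rows with $\|Z'^\top a_i\|>b$ has fewer than $m$ elements. For $0\le\tau\le1$, all other rows are in the quadratic range of $\psi$ at $\tau Z'$. Also
\[
(\lambda+s)I-M_{\hat w}+M_{S_0}\preceq5sI+(\nu I-M)+2\iota D\preceq5sI+2D .
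\]
Therefore $F(\tau Z')\ge\tau\lin(Z')-C\tau^2qR$. By \eqref{eq:lin}, $\lin(Z')\ge R/(32q)$. Taking $\tau=c/q^2$ gives $F(Z^\sharp)=\Omega(R/q^3)$.

\emph{The maximizer is a good direction.} By \eqref{eq:concave}, $\lin(Z^\sharp)\ge F(Z^\sharp)+h(Z^\sharp)/2$. By Lemma~\ref{lem:matrix}, \eqref{eq:E2} and \eqref{eq:lin},
\[
\lin(Z^\sharp)\le3\sqrt{R\,(10h(Z^\sharp)+6R)} .
\]
So $h(Z^\sharp)=O(R)$ and $e(Z^\sharp)=O(R)$. Then \eqref{eq:lin} gives $\ip M{Z^\sharp}=\Omega(R/q^3)$.

\emph{The noise is small.} We have $\sigma^2\le R/(q^{10}dk)$. With high probability,
\[
h(\Xi)\le\sigma^2(2dk+3q)=O(R/q^9),\qquad\|\Xi\|^2\le C\sigma^2dq/s=O(q^{-9}).
\]
By \eqref{eq:E2} and Lemma~\ref{lem:matrix}, $e(\Xi)=O(R/q^9)$ and $|\ip M\Xi|=O(R/q^{4.5})$. Hence $\|\widehat Z\|\le2$, $e(\widehat Z)=O(R)$ and $\ip M{\widehat Z}=\Omega(R/q^3)$. By \eqref{eq:step}, the proposal $\Pi[q^{-4}\widehat Z]$ lowers the regret by $\Omega(R/q^7)-O(R/q^8)\ge4\gamma R$.
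\end{proof}

\begin{lem}\label{lem:test}
In any round, a proposal $\Pi'$ that passes the test satisfies
\[
\reg(\Pi')\le\reg(\Pi)-\tfrac32\gamma R+10\iota\max\{\reg(\Pi),\reg(\Pi'),kr\}.
\]
If $R\ge\max\{kr,\reg(\Pi)\}$, then every proposal with $\reg(\Pi')\le\reg(\Pi)-4\gamma R$ passes.
\end{lem}
\begin{proof}
The noise is at most $m/4$ in the count and at most $\gamma R/2$ in the sum. Also $\sum_iz_i=\reg(\Pi)-\reg(\Pi')$.

If $\Pi'$ passes, at most $m$ rows are clipped. Apply Lemma~\ref{lem:matrix} with $k\rho$ equal to the maximum in the statement, or letting $\rho\downarrow0$ if that maximum is zero. It shows that clipping changes the sum by at most $10\iota k\rho$, which proves the first claim.

In the second situation, Lemma~\ref{lem:matrix} gives $\sum_{i\in S}|z_i|\le10\iota R$ for all $|S|\le m$. So fewer than $m/4$ rows are clipped, and $\sum_i\bar z_i\ge(4\gamma-10\iota)R\ge3\gamma R$.
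\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy and running time were established in Appendix~\ref{app:privacy}. Initially $\reg(\Pi)\le\tr M\le n=R$.

Consider a round with $R\ge\max\{kr,\reg(\Pi)\}$. If a proposal passes, the new regret is at most $(1-\gamma)R$, by Lemma~\ref{lem:test} and $10\iota\le\gamma/2$. If none passes, then $\reg(\Pi)<R/2$, by Lemmas~\ref{lem:progress} and~\ref{lem:test}. By induction, $\reg(\Pi)\le R$ holds up to and including the first time that $R<\max\{kr,\alpha/2\}$.

By Lemma~\ref{lem:test}, each later round multiplies $\max\{\reg(\Pi),kr\}$ by at most $(1-10\iota)^{-1}$. Over at most $q^9$ rounds this is a factor of at most $2$. The final regret is thus at most $2\max\{kr,\alpha/2\}\le2kr+\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every exchange has $x=v\cos\phi+y\sin\phi$ for a unit $y$ in the kernel of $\Pi^*$. Put $t=|\sin\phi|$, $p=v^\top Mv$, $p'=y^\top My$ and $g=p-p'\ge\Delta_k$. The expression maximized in Definition~\ref{def:r} is at most
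\begin{equation}\label{eq:r}
Lt^2\max\{v^\top M_Sv,\ y^\top M_Sy\}+2Lt\,|v^\top M_Sy|-t^2g .
\end{equation}

(a) Here \eqref{eq:r} is at most $3L\mu t-\Delta_kt^2\le\min\{3L\mu,\ 9L^2\mu^2/(4\Delta_k)\}$.

(b) Put $\kappa'=L\kappa$. Now \eqref{eq:r} is at most $\kappa't^2p+2\kappa't\sqrt{pp'}-t^2g$. If $g\ge2\kappa'p$, this is at most $2\kappa'^2pp'/g$. That quantity is at most $\kappa'\lambda_{k+1}$, and also at most $2\kappa'^2\lambda_k\lambda_{k+1}/\Delta_k$. If $g<2\kappa'p$, then $p\le2\lambda_{k+1}$ and $\Delta_k\le2\kappa'p$. In that case \eqref{eq:r} is at most
\[
3\kappa'p\le\min\{6\kappa'\lambda_{k+1},\ 24\kappa'^2\lambda_{k+1}^2/\Delta_k\}.
\]

(c) Take $\rho=0$ in $D$ and $e$, and fix $S$. Now \eqref{eq:r} is at most $\frac43L^2(v^\top M_Sy)^2/g\le\frac43L^2\Gamma$, where
\[
\Gamma=\max\big\{\ip{M_S}Z^2/e(Z):\ 0\ne Z=(I-\Pi^*)Z\Pi^*\big\}.
\]
It suffices to show $\Gamma\le64\reg(\Pi_S)$.

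The solution $Z_0$ of $M_-Z_0+Z_0M_+=(I-\Pi^*)M_S\Pi^*$ in this space satisfies $\ip{M_S}{Z_0}=e(Z_0)=\Gamma$. Let $(y,v)$ be its top singular pair. Then
\[
\|Z_0\|\,(\|y\|_D^2+\|v\|_D^2)=y^\top M_Sv\le\tfrac14\|y\|_D\|v\|_D ,
\]
so $\|Z_0\|\le1/8$. By Lemma~\ref{lem:proj}(b), the projector $\Pi^*[-Z_0/4]$ improves on $\Pi^*$ for the matrix $M-M_S$ by at least $\Gamma/2-\frac52e(Z_0/4)\ge\Gamma/4$. So does $\Pi_S$, which is optimal for that matrix.

Decompose $\Pi_S-\Pi^*=Z+Z^\top+X-Y$ by Lemma~\ref{lem:proj}(a). Then $e(Z)\le\ip D{X+Y}=\reg(\Pi_S)$. Hence
\[
\Gamma/4\le-\reg(\Pi_S)+2|\ip{M_S}Z|+\ip{M_S}Y\le2\sqrt{\Gamma\reg(\Pi_S)},
\]
which gives $\Gamma\le64\reg(\Pi_S)$.
\end{proof}

\section{Analysis of Algorithm~\ref{alg} for I.I.D. Data}\label{app:iid}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
By Markov's inequality, all rows have length at most $1$ with probability at least $1-\beta$.

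(a) Apply \eqref{eq:sv} to the whole sample, and to each of the at most $(n+1)^m$ sets $S$. With high probability,
\[
M_S\preceq Cmq\,\Sigma\ \text{ for all }|S|\le m,\qquad(1-t)n\Sigma\preceq M\preceq(1+t)n\Sigma,\qquad t=C\sqrt{(d+q)/n}.
\]
So Corollary~\ref{cor:main}(b) applies with $\kappa=\tO(\xi)$, and $\lambda_j\le2n\bar\lambda_j$ for all $j$. This gives the first bound. The second condition on $n$ ensures $\Delta_k\ge n\bar\Delta_k/2$. The second bound then follows from $\|\widehat\Pi-\Pi^*\|_F^2\le2\reg(\widehat\Pi)/\Delta_k$.

(b) We claim that $\|M_S\|\le\tO(n\bar\mu)$ for all $|S|\le m$. This is clear if $m\ge n$, so assume $m<n$. Normalize so that $\bar\lambda_1=1$, and let $\tau=\sqrt{n/m}$. For a unit vector $x$, put $p_u=\Pr[\ip ax^2>u]\le\min\{1,C/u^2\}$.

The sets $\{a:\ip ax^2>u\}$ form a class of VC dimension $O(d)$. The relative deviation inequality of Vapnik and Chervonenkis (see \cite{BBL}) shows that with high probability, for all $x$ and $u$, at least $np_u-C\sqrt{np_udq}$ rows lie in the corresponding set. Therefore
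\begin{align*}
x^\top M_Sx&\le m\tau+x^\top Mx-\sum_i\min\{\ip{a_i}x^2,\tau\}\\
&\le m\tau+\|M-n\Sigma\|+n\int_\tau^\infty p_u\,du+C\sqrt{ndq}\int_0^\tau\sqrt{p_u}\,du\\
&\le\|M-n\Sigma\|+\tO(\sqrt{mn}).
\end{align*}
This proves the claim.

The first bound follows from Corollary~\ref{cor:main}(a) and $\ip\Sigma{\bar\Pi-\widehat\Pi}\le\reg(\widehat\Pi)/n+2k\|M/n-\Sigma\|$. The second bound is trivial if $\|M/n-\Sigma\|\ge\bar\Delta_k/4$. Otherwise $\Delta_k\ge n\bar\Delta_k/2$, and Corollary~\ref{cor:main}(a) bounds $\|\widehat\Pi-\Pi^*\|_F$ as required. The Davis--Kahan theorem gives $\|\Pi^*-\bar\Pi\|_F=O(\sqrt k\,\|M/n-\Sigma\|/\bar\Delta_k)$.
\end{proof}

\section{The Lower Bound}\label{app:lower}

Let $p=(d-k)k$ and $n_0=\lfloor p/(200\epsilon^2)\rfloor$. Draw $n_0$ independent rows $(t_i,u_i)$ uniformly from $\{\pm1\}^k\times\{\pm1\}^{d-k}$, and put $G=\sum_iu_it_i^\top$.

\begin{lem}\label{lem:trace}
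Let $\widehat G$ be an $(\epsilon,\delta)$-differentially private function of these rows with $\|\widehat G\|_F\le n_0\sqrt p$. Then $\E\|\widehat G-G\|_F^2\ge n_0p/4$.
\end{lem}
\begin{proof}
Suppose not. Since $\E\|G\|_F^2=n_0p$, we get $\E\ip G{\widehat G}\ge n_0p/2$ and $\E\|\widehat G\|_F\le\frac32\sqrt{n_0p}$.

Let $\widehat G'$ be the output when row $i$ is replaced by an independent copy. Put $X=\ip{u_it_i^\top}{\widehat G}$ and $X'=\ip{u_it_i^\top}{\widehat G'}$. Both are at most $n_0p$ in absolute value. By independence, $\E X'=0$ and $\E|X'|\le\E\|\widehat G\|_F$. Applying privacy to the positive and negative parts gives
\[
\E X\le(e^\epsilon-1)\E|X'|+2\delta n_0p\le3\epsilon\sqrt{n_0p}+p/4 .
\]
Summing over $i$ gives $p/4\le3\epsilon\sqrt{n_0p}$. So $n_0\ge p/(144\epsilon^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $A$ consist of the random rows together with $K$ copies of each of the first $k$ standard basis vectors. We divide all rows by $\sqrt d$ at the end. Let $\Pi_0$ be the projector onto the first $k$ coordinates. Then $M=K\Pi_0+E$ with $0\preceq E\preceq n_0dI$, and the off-diagonal block of $E$ is $G$. Below, $O_*$ hides factors polynomial in $d,L,1/\epsilon$, and $K$ is a sufficiently large polynomial in these parameters.

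\emph{Regret.} Let $Z$ be the off-diagonal block of the output $\widehat\Pi$, and put $K'=K-n_0d$. By Lemma~\ref{lem:proj}(a),
\[
\ip M{\widehat\Pi-\Pi_0}\le2\ip GZ-K'\|Z\|_F^2=\big(\|G\|_F^2-\|K'Z-G\|_F^2\big)/K' .
\]
By Lemma~\ref{lem:proj}(b), $\ip M{\Pi_0[G/K]-\Pi_0}\ge\|G\|_F^2/K-O_*(K^{-2})$. Let $\widehat G$ be the projection of $K'Z$ onto the Frobenius ball of radius $n_0\sqrt p$, which contains $G$. Then
\[
\reg(\widehat\Pi)\ge\|\widehat G-G\|_F^2/K-O_*(K^{-2}).
\]

\emph{Instability.} Put $l=\log(d/\epsilon)$. Apply \eqref{eq:sv} separately to the $t_i$ and to the $u_i$, with a union bound over sets. With probability at least $1-1/(100n_0)$, every set $S$ of at most $m$ random rows satisfies
\[
\Big\|\sum_{i\in S}u_it_i^\top\Big\|^2\le\chi:=C(d+ml)(k+ml).
\]
Call this event $\mathcal E$. We have $\Delta_k\ge K'$, $\|\Pi^*-\Pi_0\|=O_*(1/K)$, and $\|M_S\|=O_*(1)$ for every set of at most $m$ rows of $A$. The basis rows contribute nothing to the off-diagonal block. So on $\mathcal E$, the vectors in \eqref{eq:r} satisfy $|v^\top M_Sy|\le\sqrt\chi+O_*(1/K)$. Maximizing \eqref{eq:r} over $t$ gives $r_{m,L}(A)\le2L^2\chi/K$.

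\emph{Conclusion.} We always have $\|\widehat G-G\|_F^2\le4n_0^2p$. So the complement of $\mathcal E$ contributes at most $n_0p/25$ to the expectation in Lemma~\ref{lem:trace}. Hence some fixed input in $\mathcal E$ has
\[
\E\reg(\widehat\Pi)\ge\frac{n_0p}{6K}\ge\frac{c\,d^2k^2}{\epsilon^2K}.
\]
Since $m\le\vartheta d\sqrt k/\epsilon$, we have $\chi\le Cl^2(\vartheta+1/d)\,d^2k/\epsilon^2$. This gives the stated ratio between regret and $k\,r_{m,L}(A)$. Dividing the rows by $\sqrt d$ makes their lengths at most $1$ and preserves the ratio. For $d\ge d_0$, it leaves the expected regret at least $1/K\ge1/n$.
\end{proof}

\end{document}
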